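\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-K\"ahler structures on $\R^4$ and their compact curves]{Non-K\"ahler complex structures on $\R^4$\\ and their compact curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinite-dimensional families of non-K\"ahler complex structures on $\R^4$ with a holomorphic map onto the disk, the plane or the sphere having any prescribed number of critical points. We determine which compact curves, and which families of them, occur in complex surfaces diffeomorphic to $\R^4$, and which fields of meromorphic functions can accompany them. We also construct a non-K\"ahler complex structure on $\R^4$ without compact curves.
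\end{abstract}

\maketitle

\section{Introduction}

In 1953 Calabi and Eckmann \cite{CE} put complex structures on the products of two odd-dimensional spheres. By passing to open subsets, they obtained complex structures on $\R^{2n}$, $n\geq 3$, that contain holomorphic tori. Every closed $2$-form integrates to zero over such a torus, so these structures are not K\"ahler. The case $n=2$ was settled by Di Scala, Kasuya and Zuddas \cite{DKZ1}, to whom the following terminology is due.

\begin{definition}
A complex manifold is of \emph{Calabi--Eckmann type} if it receives a null-homotopic holomorphic immersion from a compact complex manifold of positive dimension.
\end{definition}

The main theorem of \cite{DKZ1} gives a two-parameter family of pairwise non-biholomorphic structures of this type on $\R^4$, modelled on the Matsumoto--Fukaya fibration of $S^4$ \cite{Mat}. They have no non-constant holomorphic functions, and they share a holomorphic surjection onto $\CP^1$ with one critical point. In \cite{DKZ2} the same authors showed that all meromorphic functions come from $\CP^1$, and deduced from their examples that every connected open oriented $4$-manifold has a structure of Calabi--Eckmann type. The surfaces of \cite{DKZ1} were later used to build a concave filling of an overtwisted contact sphere \cite{KZ1}. To our knowledge, all previously known non-K\"ahler structures on $\R^4$ derive from these examples and contain compact curves.

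Our purpose is to find the full range of these phenomena. A \emph{complex $\R^4$} will mean a complex surface diffeomorphic to $\R^4$. We write $\Delta$ for the open unit disk, $\M(X)$ for the field of meromorphic functions of $X$, and $P$ for the infinite-dimensional vector space of smooth real functions with compact support in $\Delta-\{0\}$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $B$ be one of $\Delta$, $\C$, $\CP^1$, and let $k\in\{0,1,2,\dots,\infty\}$. There are a smooth surjection $f\colon\R^4\to B$ with exactly $k$ critical points and complex structures $J(\rho)$, $\rho\in P$, of Calabi--Eckmann type on $\R^4$, such that:
\begin{enumerate}
\item $f$ is holomorphic for every $J(\rho)$, and its critical points are non-degenerate;
\item $\M(\R^4,J(\rho))=f^*\M(B)$;
\item $J(\rho)$ is smooth in $\rho$;
\item distinct elements of $P$ give non-biholomorphic surfaces;
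\item the irreducible compact curves are connected components of fibers of $f$; exactly $k$ of them are rational curves with one node, and the others are embedded tori.
\end{enumerate}
\end{theorem}

\begin{remark}
The situation of \cite{DKZ1} is $B=\CP^1$, $k=1$, with two parameters in place of $P$. For $k=0$ the map $f$ is a submersion, as it is for Calabi and Eckmann. For $B=\Delta$ we get a non-K\"ahler $\R^4$ with non-constant \emph{bounded} holomorphic functions. Unlike \cite{DKZ1}, our construction is not explicit and does not describe all the non-compact fibers of $f$.
\end{remark}

The list of surfaces $B$ cannot be enlarged.

\begin{proposition}\label{fields}
Let $X$ be a complex $\R^4$ containing a compact curve. Then either $\M(X)=\C$, or $\M(X)=f^*\M(B)$ for a holomorphic surjection $f$ from the complement of a discrete subset of $X$ onto $B=\Delta$, $\C$ or $\CP^1$.
\end{proposition}

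Next we classify compact curves and their families. Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary. An \emph{elliptic fibration} $\pi\colon W\to\Sigma$ is the part over $\Sigma$ of a proper holomorphic map from a smooth surface onto a larger Riemann surface, with connected fibers, general fiber of genus one, and no critical values on $\partial\Sigma$. We say that $W$ \emph{occurs} if a neighborhood of it embeds holomorphically in some complex $\R^4$, and likewise for a curve in a smooth surface. In Kodaira's notation, ${}_mI_0$ is a smooth elliptic curve and ${}_mI_1$ a rational curve with one node, taken with multiplicity $m\geq1$.

\begin{theorem}\label{class}
\begin{enumerate}
\item A connected compact curve in a smooth complex surface occurs if and only if it has self-intersection zero and is either a smooth elliptic curve or a rational curve with one node.
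\item An elliptic fibration $W$ over the closed disk occurs if and only if:
\begin{enumerate}
\item every fiber has type ${}_mI_0$ or ${}_mI_1$, and at most one is nodal;
\item there are at most two multiple fibers, and their multiplicities are coprime;
\item if there is a nodal fiber, then the circle action by translations along its vanishing cycle is free off the node, and the $3$-manifold $W/S^1$ embeds in $S^3$.
\end{enumerate}
\item Any finite or countable collection of such curves and fibrations can be embedded disjointly in a single complex $\R^4$, all of whose irreducible compact curves lie in prescribed neighborhoods of the members of the collection.
\end{enumerate}
\end{theorem}

Without multiple fibers, the criterion in (2) says just that $W$ has at most one singular fiber, of type $I_1$. So the single critical point of \cite{DKZ1} is the maximum for a \emph{connected} family of compact curves without multiple members. Nothing is lost by taking a disk as the base.

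\begin{proposition}\label{disk}
Every elliptic fibration embedded in a complex $\R^4$ extends, inside that surface, to an elliptic fibration over a closed disk.
\end{proposition}

Finally, compact curves are not the only obstruction to the existence of a K\"ahler metric on $\R^4$. This is the case $n=0$ of the next result.

\begin{theorem}\label{none}
For every $n\in\{0,1,2,\dots,\infty\}$ there is a complex structure on $\R^4$ which has exactly $n$ irreducible compact curves, has no non-constant meromorphic function, and is not tamed by any symplectic form.
\end{theorem}

\begin{corollary}\label{open}
Theorems \ref{main} and \ref{none} hold with $\R^4$ replaced by any connected open smooth $4$-manifold, and with the complex structures in any given homotopy class of almost complex structures.
\end{corollary}

In Section~2 we prove an extension theorem for complex structures which controls both a holomorphic map and the compact curves. Section~3 applies it to Theorems \ref{main} and \ref{none} and Corollary~\ref{open}. Section~4 contains the classification results.

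\section{The extension of complex structures}

In this section $B$ is a connected Riemann surface or a point. In the latter case every map to $B$ counts as a holomorphic submersion. We put $Z=B\times\C^{2-\dim B}$, with projection $p\colon Z\to B$. The symbol $\Op A$ denotes a sufficiently small open neighborhood of $A$.

\begin{theorem}\label{ext}
Let $M$ be a $4$-manifold with an almost complex structure $J_0$ and a smooth map $f_0\colon M\to B$. Let $K\subset M$ be a closed subset which is a codimension zero submanifold with boundary, such that $M-\Int K$ has no compact component. Suppose that on $\Op K$ the structure $J_0$ is integrable and $f_0$ is holomorphic, and that $f_0$ is a submersion at the points of $\partial K$. Then there are an open set $X\supset K$, a complex structure $J$ on $X$ and a holomorphic map $f\colon X\to B$ such that:
\begin{enumerate}
\item $X$ is the image of an embedding $M\to M$ isotopic to the identity through embeddings that fix $K$;
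\item $(J,f)$ is homotopic to $(J_0,f_0)_{|X}$, and $f$ is a submersion on $X-K$;
\item $(J,f)=(J_0,f_0)$ on a neighborhood $N$ of $K$ that contains every compact curve of $X$. One can take $N$ inside any given neighborhood of $K$.
\end{enumerate}
\end{theorem}

Without the map and the control of curves, this is a relative form of the theorem of Gromov, Landweber and Adachi on complex structures on open manifolds \cite{Gro,Lan,Ada}. The idea of passing to a model space along a totally real sphere comes from their work. Related holomorphic handle attachments appear in \cite{KZ2}, and the use of convex integration in Lemma~\ref{transfer} follows Forstneri\v c \cite{For}.

A \emph{formal structure} on an open set $U\subset M$ is a triple $(J,f,\alpha)$, where $J$ is an almost complex structure, $f\colon U\to B$ is smooth, and $\alpha\colon TU\to f^*TB$ is a complex linear surjection. It is \emph{genuine} if $J$ is integrable and $\alpha=df$. A \emph{formal immersion} between $4$-manifolds is a map of tangent bundles which is an isomorphism on each fiber. Formal immersions pull back formal structures, and differentials of immersions pull back genuine ones. We use two standard $h$-principles.

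\begin{itemize}
\item[(H1)] Let $L$ be a compact submanifold of positive codimension in a $4$-manifold. A formal immersion of $\Op L$ into a $4$-manifold is homotopic to the differential of an immersion. If it is already the differential of an immersion near some components of $\partial L$, the homotopy can be fixed there \cite[\S7.2]{EM}.
\item[(H2)] A formal solution of an open ample first order differential relation is homotopic, through formal solutions, to a solution. This applies in particular to totally real immersions \cite[Chapters 18 and 19]{EM}.
\end{itemize}

\begin{lemma}\label{transfer}
Let $V$ be a complex surface with topologically trivial tangent bundle, homotopy equivalent to $S^{k-1}$ with $1\leq k\leq3$. Let $f\colon V\to B$ be a holomorphic submersion, and let $\Theta\colon TV\to TZ$ be a complex linear formal immersion with $dp\circ\Theta=df$. Then there are a complex surface $U$ and local biholomorphisms $u\colon U\to V$ and $z\colon U\to Z$ such that $u$ is a homotopy equivalence, $p\circ z=f\circ u$, and $\Theta\circ du$ is homotopic to $dz$ through formal immersions that all induce the same structure on $U$.
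\end{lemma}

\begin{proof}
Put $\Sigma=S^{k-1}\times[0,1]^{3-k}$. Since $T\Sigma\otimes\C$ is trivial, a homotopy equivalence $\Sigma\to V$ is covered by a complex isomorphism $T\Sigma\otimes\C\to TV$. By (H2) it is homotopic to a totally real immersion, which we approximate by a real analytic one. This extends to a local biholomorphism $u\colon U\to V$, where $U$ is a thin tubular neighborhood of $\Sigma$ in its complexification.

Let $\varphi=f\circ u_{|\Sigma}$. Along $\Sigma$ we have $\Theta\circ du=(d\varphi,\beta)$, for a $1$-form $\beta$ with values in $\C^{2-\dim B}$. We look for $w\colon\Sigma\to\C^{2-\dim B}$ such that $(d\varphi,dw)$ is an isomorphism on $T\Sigma\otimes\C$. The form $\beta$ is a formal solution of this problem. If $B$ is a point, the relation is that of totally real immersions. Otherwise, in any local coordinates on $\Sigma$, it reads
\[
\varphi_x w_y-\varphi_y w_x\neq0 .
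\]
When one partial derivative of $w$ is fixed, the allowed values of the other form the empty set, $\C$, or the complement of a point. So the relation is ample, and (H2) gives a solution $w$ with $dw$ homotopic to $\beta$ through formal solutions.

Approximate $w$ by a real analytic map, extend it holomorphically, and put $z=(f\circ u,w)$ after shrinking $U$. The required homotopy exists along $\Sigma$, hence on $U$, which deformation retracts to $\Sigma$.
\end{proof}

\begin{lemma}\label{cell}
Let $D\subset M$ be an embedded closed disk of dimension $k\leq3$. A formal structure on $\Op D$ which is genuine on $\Op\partial D$ is homotopic to a genuine one, relative to $\Op\partial D$.
\end{lemma}

\begin{proof}
We may take $\Op D$ contractible. Then the structure is induced from $Z$ by a formal immersion $\Theta$, obtained by completing $\alpha$ to a complex coframe. For $k=0$ we conclude by (H1). For $k\geq1$, apply Lemma~\ref{transfer} to a tubular neighborhood $V$ of $\partial D$ on which the structure is genuine. Write $D=A\cup D'$, where $A\subset V$ is a collar of $\partial D$ and $D'$ is a smaller disk, and put $S=A\cap D'$.

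Since $u$ is a homotopy equivalence and a local diffeomorphism, the identity of $TV$ over $\Op S$ lifts, up to homotopy, to a formal immersion into $U$. By (H1) there are an immersion $g\colon\Op S\to U$ and a homotopy $H_t$, $t\in[0,1]$, of formal immersions of $\Op S$ into $V$, from the identity to $d(u\circ g)$. Extend $H_t$ over $\Op A$ so that $H_0$ is the identity and $H_t$ is constant near $\partial D$. By (H1) we can continue it for $t\in[1,3]$, fixed near $\partial A$, so that $H_3$ is the differential of an immersion $\Op A\to V$.

Now define formal immersions $H'_t$ of $\Op S$ into $Z$. For $t\in[0,1]$ let $H'_t=\Theta\circ H_t$. For $t\in[1,2]$ compose $dg$ with the homotopy of Lemma~\ref{transfer}, so that $H'_2=d(z\circ g)$. Extend $H'_t$ over $\Op D'$, with $H'_0=\Theta$. By (H1) we can continue it for $t\in[2,3]$, fixed near $S$, so that $H'_3$ is the differential of an immersion $\Op D'\to Z$.

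For every $t$, the structures induced by $H_t$ from $V$ and by $H'_t$ from $Z$ agree near $S$. Together they give the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Triangulate $M-\Int K$ smoothly, and let $T$ be the $3$-skeleton. Since $S^3$ is $2$-connected, the form $df_0$ on $\Op\partial K$ extends to a complex linear surjection $\alpha$ over $\Op T$.

We treat the simplices of $T$ not contained in $\partial K$ in order of increasing dimension. In the interior of each one, choose a disk $D$ such that the structure is already genuine near the closure of the rest of the simplex. Apply Lemma~\ref{cell}, and cut off the homotopy in a thin neighborhood of $D$. These neighborhoods can be taken disjoint from each other, from $K$, and from the lower skeleton. After four stages we have a pair $(J,f)$ on a neighborhood $U_0$ of $K\cup T$ which satisfies (2) and equals $(J_0,f_0)$ on a neighborhood $N$ of $K$, as small as we wish. It remains to discard the unwanted curves.

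\smallskip
\emph{General position.} Extend each closed $3$-simplex slightly to a real hypersurface $H\subset U_0$. Let $L$ be its Levi form, regarded locally as a function, and let $\xi=TH\cap JTH$. The condition $L=0$ has codimension one in the space of $2$-jets of hypersurfaces. The condition $L=0$, $dL_{|\xi}=0$ has codimension three in the space of $3$-jets. Indeed, if $H=\{\operatorname{Im}w=F(z,\operatorname{Re}w)\}$ with $F$ vanishing to second order at $0$, it prescribes $F_{z\bar z}(0)\in\R$ and $F_{zz\bar z}(0)\in\C$. By Thom's transversality theorem, we can move the triangulation by a small diffeomorphism fixing $K$ so that, outside $K$, each set $H_0=\{L=0\}\subset H$ is a smooth real surface with isolated complex tangencies.

\smallskip
\emph{Claim.} Let $b'\Subset b\Subset U_0-K$ be coordinate balls. There is $\varepsilon>0$ such that no closed complex curve of $b$ meeting $b'$ lies within distance $\varepsilon$ of $T$.

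Otherwise, the closures of a sequence of curves $C_n$ converge in the Hausdorff metric to a set whose part $Y$ in $b$ is non-empty and contained in $T$. No strictly plurisubharmonic function $\psi$ defined near a point $y\in Y$ can be constant on $Y$ near $y$. For then $\psi-\delta|\,\cdot-y|^2$, with $\delta>0$ small, would be strictly plurisubharmonic with a strict local maximum on $Y$. It would have a local maximum on $C_n$ for large $n$, against the maximum principle.

Finitely many closed $3$-simplices cover $Y$, so some non-empty relatively open $Y_0\subset Y$ lies in one hypersurface $H=\{r=0\}$. Where $L\neq0$, one of the functions $\pm r+cr^2$ is strictly plurisubharmonic for large $c$. Hence $Y_0\subset H_0$. At a totally real point of $H_0$, the sum of the squares of two defining functions of $H_0$ is strictly plurisubharmonic. Hence $Y_0$ is discrete. The squared distance from one of its points now gives a contradiction, and the claim follows.

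\smallskip
Cover $T-N$ by balls $b'_i\Subset b_i$ as in the claim, with the $b_i$ locally finite in $M$, and let $\varepsilon_i$ be the corresponding numbers. Choose a neighborhood $U\subset U_0\cap(N\cup\bigcup b_i')$ of $K\cup T$ such that each $U\cap b_i$ lies within $\varepsilon_i$ of $T$. Every compact curve of $U$ misses the $b_i'$, so it lies in $N$.

Finally, choose a point inside each $4$-simplex. As $M-\Int K$ has no compact component, these points can be joined to infinity by a locally finite family of disjoint proper rays in $M-K$. Push $M$ off these rays, and then push it radially in each $4$-simplex away from the chosen point (compare \cite[\S4.3]{EM}). This is an isotopy of embeddings, fixing $K$, from the identity to an embedding with image $X\subset U$. Replacing $N$ with $N\cap X$ completes the proof.
\end{proof}

\section{Construction of the examples}

An almost complex structure on a domain of $\R^4$, compatible with the orientation, is a map to $\mathrm{GL}_4^+(\R)/\mathrm{GL}_2(\C)\simeq S^2$. By a \emph{block} we mean a connected smoothly bounded closed domain in a complex surface, with connected boundary, that has a proper orientation-preserving smooth embedding in $\R^3\times(0,1)$, closed in $\R^4$, for which this map to $S^2$ is null-homotopic.

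\begin{lemma}\label{block}
Let $K$ be a compact connected domain with connected smooth boundary in a complex surface. If $K$ embeds smoothly in $\R^4$, $H_1(K;\Z)$ is torsion free and $c_1(K)$ is torsion, then $K$ is a block.
\end{lemma}

\begin{proof}
After a reflection and a rescaling, the embedding is as required. The map $K\to S^2$ pulls a generator of $H^2(S^2;\Z)$ back to a class whose double is $\pm c_1(K)$. This class is zero, since $H^2(K;\Z)$ is torsion free. The remaining obstruction to a null-homotopy lies in $H^3(K;\Z)$, which vanishes by Alexander duality.
\end{proof}

In particular, let $C$ be a smooth elliptic curve or a rational curve with one node, with $C^2=0$. A regular neighborhood of $C$ is diffeomorphic to $T^2\times D^2$ or to a neighborhood of the positive singular fiber of the Matsumoto--Fukaya fibration. Both embed in $\R^4$, and $c_1\cdot C=0$ by adjunction. So \emph{regular neighborhoods of such curves are blocks}.

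\begin{proposition}\label{assemble}
Let $K_i$ be at most countably many blocks, with null-homotopic holomorphic maps $f_i\colon\Op K_i\to B$ that are submersions at the boundary. There is a complex $\R^4$, say $X$, containing the $K_i$ as disjoint closed subsets, such that the $f_i$ extend to a holomorphic map $f\colon X\to B$ which is a submersion off the blocks. Every irreducible compact curve of $X$ lies in a prescribed neighborhood of some $K_i$.
\end{proposition}

\begin{proof}
Embed $K_i$ in the slab $\R^3\times(i,i+1)$, and put $K=\bigcup K_i$. The null-homotopies extend the given data to a pair $(J_0,f_0)$ on $\R^4$ which is constant outside disjoint neighborhoods of the blocks. Since each $\partial K_i$ is connected, $\R^4-\Int K$ is connected, and it is not compact. Now apply Theorem~\ref{ext}.
\end{proof}

\begin{lemma}\label{div}
Let $C$ be a null-homologous irreducible compact curve in a connected complex surface $X$. Then $C$ misses every other closed irreducible curve, and every meromorphic function is constant on $C$. If $h\in\M(X)$ is non-constant, then a neighborhood of $C$ is a union of compact curves, and $dg\wedge dh=0$ for all $g\in\M(X)$.
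\end{lemma}

\begin{proof}
The first claim is positivity of intersections. Applied to the level curves of $h$, it shows that near $C$ the function $h$ is a holomorphic map to $\CP^1$, constant on $C$, and that $C$ is a connected component of a level set. So $h$ maps a small neighborhood of $C$ properly to a disk. The components of its fibers are again null-homologous compact curves. Thus $g$ is constant on them, and $dg\wedge dh$ vanishes on an open set, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B_0=B$ if $B\neq\CP^1$, and $B_0=\C$ otherwise. We use the following blocks, each with its projection to $B$.
\begin{itemize}
\item A family $W_0$ of smooth elliptic curves over a closed disk in $B$, containing $\infty$ if $B=\CP^1$, whose $j$-invariant is injective with $|j|<1$.
\item $k$ copies $W_i$ of an elliptic fibration over a closed disk in $B$, with a single singular fiber of type $I_1$, and so small that $|j|>2$.
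\item The product $B_0\times\overline\Delta\cong\R^2\times D^2$.
\item The product $\overline\Delta\times A\cong\R\times S^1\times D^2$, where $A=\{0<\log|z|<1\}$ and the first factor is identified with a coordinate disk in $B$.
\end{itemize}
The last two embed in the obvious way, and they are blocks because $S^2$ is simply connected. Let $X$, $J$ and $f$ be given by Proposition~\ref{assemble}, with neighborhoods of the same form as the blocks, on which the conditions on $j$ still hold. Then $f$ is onto, and its critical points are the $k$ nodes. Neighborhoods of the last two blocks contain no compact curves. So (1) and (5) hold for $J$, and $X$ is of Calabi--Eckmann type.

We now vary $J$ on the last block. The fiber of $f$ through $\{0\}\times A$ has at most countably many other connected components. Fix a smooth function $\rho_0$ with compact support in $\Delta$ such that none of them is biholomorphic to the annulus $\{0<\log|z|<e^{\rho_0(0)}\}$. For $\rho\in P$ define an embedding $\Psi_\rho\colon\Delta\times A\to\Delta\times\C^*$ by
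\[
\Psi_\rho(t,e^{x+i\theta})=\bigl(t,\ \exp(x\,e^{\rho_0(t)+\rho(t)}+i\theta)\bigr).
\]
It is the inclusion for $t$ near $\partial\Delta$, and $\overline\Delta\times A$ is closed in $X$. So we get a complex structure $J(\rho)$ on $X\cong\R^4$ by taking the pullback under $\Psi_\rho$ on $\Delta\times A$, and $J$ elsewhere. Statements (1) and (3) are clear. As $f$ is null-homotopic, every irreducible compact $J(\rho)$-curve lies in a fiber of $f$, so it misses $\Delta\times A$. This gives (5).

Let $h$ be meromorphic for $J(\rho)$. By Lemma~\ref{div}, $dh\wedge df=0$. Hence $h=s\circ f$ on the block $B_0\times\overline\Delta$, for some $s\in\M(B_0)$. The same identity holds on $f^{-1}(B_0)$, which is connected, being the complement of a proper analytic subset. If $B=\CP^1$, then $s$ is meromorphic at $\infty$, because $h$ is meromorphic on $W_0$. This proves (2).

Finally, let $g\colon(X,J(\rho))\to(X,J(\rho'))$ be a biholomorphism. No other compact curve has the same $j$-invariant as a given fiber of $W_0$, so $g$ preserves each of these fibers. Thus $f\circ g=f$ on $W_0$, and hence on $X$. By the choice of $\rho_0$, and since $\rho(0)=\rho'(0)=0$, the map $g$ preserves $\{0\}\times A$. The set $\Delta\times A$ is open and closed in $f^{-1}(\Delta)$, so $g$ preserves it too, and with it every annulus $\{t\}\times A$. Comparing their moduli gives $\rho=\rho'$, which proves (4).
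\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Let $L$ be a line bundle of degree zero and infinite order on an elliptic curve. The zero section is the only irreducible compact curve in $L$. Indeed, any other would miss the zero section, since $\deg L=0$, and the product of its sheets would trivialize a power of $L$.

For $n\geq1$, apply Proposition~\ref{assemble} to $n$ copies of a disk bundle of $L$, with $B$ a point. We get a complex $\R^4$ with exactly $n$ irreducible compact curves. It is not tamed, and by Lemma~\ref{div} its meromorphic functions are constant.

For $n=0$, start from the surface $X$ just obtained with a single compact curve $C$. Take coordinates $(x,y)$ on a bidisk in which $C=\{y=0\}$. Let $\ell$ be a properly embedded ray that meets $C$ only at its endpoint, and is given in the bidisk by $x=0$, $y\in[0,\infty)$. Then $X'=X-\ell$ is diffeomorphic to $\R^4$ and contains no compact curve.

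Suppose that a closed form $\omega$ tames $X'$. Fix a small $r>0$, and for small $c>0$ consider the cycle
\[
\Gamma_c=\bigl(C-\{|x|<r\}\bigr)\ \cup\ \{|x|=r,\ y\in[-c,0]\}\ \cup\ \{|x|\leq r,\ y=-c\}\ \subset X'.
\]
The integral of $\omega$ over the first piece is a positive constant. The integral over the second tends to zero with $c$, because that piece shrinks to a circle in $X'$. The integral over the third is positive. So $\int_{\Gamma_c}\omega>0$ for small $c$, although $\Gamma_c$ is null-homologous in $X'$. This is a contradiction.

Through each point of $\ell$ passes a small holomorphic disk meeting $\ell$ only there, and almost all nearby parallel disks miss $\ell$. By the Hartogs--Levi extension theorem, meromorphic functions on $X'$ extend to $X$. Hence they are constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Let $(M,J_1)$ be a connected open almost complex $4$-manifold. A closed tubular neighborhood $H$ of a proper ray is a half-space, and after a homotopy $J_1$ is standard on $H$. Place all the slabs in $H$, and let $J_0=J_1$ and $f_0$ be constant outside $H$. Since $H\cong\partial H\times[0,\infty)$, the structure $J_0$ is homotopic to $J_1$ and $f_0$ is null-homotopic. The curves in the blocks are null-homologous, and removing a ray changes neither the diffeomorphism type nor the homotopy class. The two preceding proofs now apply without change.
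\end{proof}

\section{The classification of compact curves}

From now on $X$ is a complex $\R^4$, regarded smoothly as a subset of $S^4$. We begin with an observation that restricts the families of curves in $X$.

\begin{lemma}\label{mono}
The monodromy of an elliptic fibration $\pi\colon W\to\Sigma$ embedded in $X$ fixes a non-zero class in $H^1(F;\Z)$, where $F$ is a regular fiber.
\end{lemma}

\begin{proof}
We define two classes $\sigma,\kappa\in H^1(F;\Z)$. For a loop $\gamma\subset F$, let $\sigma(\gamma)$ be the linking number with $F$ of a copy of $\gamma$ pushed into a nearby fiber. Next, fix a nowhere zero smooth $(2,0)$-form $\Omega$ on $X$. Along $F$ write $\Omega=g\,dz\wedge dt$, where $dz$ is a holomorphic $1$-form on $F$ and $t$ is a local coordinate on $\Sigma$. Let $\kappa$ be the class of $g\colon F\to\C^*$. Both classes vary continuously with $F$, so the monodromy fixes them.

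Suppose that both vanish. The spin structure of $X$, together with the normal framing given by $t$, induces a spin structure on $F$. Since $\sigma=0$, the map $\arg(t-t(F))$ on the boundary of a tubular neighborhood of $F$ extends over its exterior in $S^4$. A regular level set is a Seifert manifold for $F$ inducing this framing, so the spin structure on $F$ bounds. On the other hand, the unique spin structure of $X$ is the one defined by $\Omega$. Since $\kappa=0$, it induces on $F$ the spin structure of the translation invariant framing, which does not bound \cite[Chapter IV]{Kir}. This is a contradiction.
\end{proof}

We recall Kodaira's local models \cite[Chapter V]{BHPV}. A neighborhood of a fiber ${}_mI_0$ is the quotient of a smooth family $\C/\Lambda(s^m)$ by
\[
(z,s)\mapsto(z+v,\ e^{2\pi i/m}s),
\]
where $v$ has order $m$ in $\frac1m\Lambda/\Lambda$. Its monodromy is trivial. A neighborhood of a fiber ${}_mI_1$ is the quotient of a neighborhood of a fiber $I_m$ by a free cyclic action that permutes the components cyclically. Its monodromy is one positive Dehn twist along the vanishing cycle $a$.

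If a fibration over the disk has only such fibers, and exactly one is nodal, then $a$ is invariant under the monodromy. By the models, translation along $a$ extends to a smooth circle action on $W$. Near the node it is $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, and it is free elsewhere, except possibly on the multiple fibers ${}_mI_0$. This is the action in condition (c).

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Statement (1).} Let $C\subset X$ be a connected compact curve. By Lemma~\ref{div} it is irreducible. Since $C^2=K_X\cdot C=0$, its arithmetic genus is one. So it is smooth, or rational with one node or one cusp. In the last case, removing a small ball around the cusp would leave a smooth disk in a $4$-ball bounded by the trefoil knot, which is not slice. The converse follows from Proposition~\ref{assemble}, since regular neighborhoods of the remaining curves are blocks.

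\smallskip
\emph{Necessity in (2).} Let $W\subset X$ be an elliptic fibration over the closed disk, and put $W'=S^4-\Int W$. By (1), all the fibers have type ${}_mI_0$ or ${}_mI_1$, so $\chi(W)$ is the number of nodal fibers. The Mayer--Vietoris sequence and Alexander duality give $b_3(W)=0$ and
\begin{equation}\label{mv}
H_1(\partial W)\cong H_1(W)\oplus H_1(W'),\qquad b_1(W')=b_2(W).
\end{equation}
In particular $b_1(\partial W)\equiv\chi(W)+1\pmod2$.

Suppose that there are two nodal fibers, and shrink the disk so that there are exactly two. By Lemma~\ref{mono} their vanishing cycles agree up to sign. So $\partial W$ is a torus bundle whose monodromy is the square of a Dehn twist. Then $b_1(\partial W)=2=\chi(W)$, a contradiction. This proves (a).

Let $R$ be the kernel of the surjection $\pi_1(\partial W)\to H_1(W')$, and let $G$ be the quotient of $\pi_1(W)$ by the normal closure of the image of $R$. The homomorphisms
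\[
\pi_1(W)\to G\qquad\text{and}\qquad\pi_1(W')\to H_1(W')\cong\pi_1(\partial W)/R\to G
\]
agree on $\pi_1(\partial W)$. By van Kampen's theorem $\pi_1(S^4)$ maps onto $G$, so
\begin{equation}\label{vk}
G=1 .
\end{equation}

Let $m_1,\dots,m_r$ be the multiplicities of the multiple fibers. The group $\pi_1(W)$ maps onto the orbifold fundamental group of the base. Killing $\pi_1(\partial W)$, we see that $G$ maps onto
\[
\langle x_1,\dots,x_r\mid x_1^{m_1},\dots,x_r^{m_r},\ x_1\cdots x_r\rangle .
\]
This group maps onto a non-trivial triangle group if $r\geq3$, and has order $\gcd(m_1,m_2)$ if $r=2$. So (b) follows from \eqref{vk}.

Now suppose that there is a nodal fiber. The monodromy of $\partial W$ is one Dehn twist, so $H_1(\partial W)\cong\Z^2$. By \eqref{mv} and $\chi(W)=1$, we get $H_1(W)\cong H_1(W')\cong\Z$.

Consider a multiple fiber ${}_mI_0$, over a point $t_0$, and write $mv=\alpha a+\beta b$ in a basis $a,b$ of $\Lambda$. The stabilizers of the circle action on this fiber have order $d=\gcd(m,\beta)$. Let $x\in H_1(W)$ be the class of the loop defined by $v$ in this fiber. Since $a$ is a vanishing cycle, $mx=\beta b$ in $H_1(W)$. So $(m/d)x-(\beta/d)b$ is a torsion element, and therefore zero. The $m$-th root of $\pi-t_0$ defines an unramified covering of $W$, and thus a homomorphism $H_1(W)\to\Z/m$ that sends $x$ to a generator and $b$ to zero. Hence $m$ divides $m/d$, that is, $d=1$.

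So the action is free off the node, and $Y=W/S^1$ is a compact $3$-manifold bounded by a torus. As there is a fixed point, $\pi_1(W)\cong\pi_1(Y)$. Moreover $\pi_1(\partial Y)=H_1(\partial W)$, and the image of $R$ in this group is generated by a primitive class. Thus $G$ is the fundamental group of a Dehn filling of $Y$. By \eqref{vk} and the Poincar\'e conjecture, proved by Perelman, this filling is $S^3$. This proves (c).

\smallskip
\emph{Sufficiency in (2).} Assume (a), (b) and (c). We show that $W$ is a block. By the canonical bundle formula \cite[V.12]{BHPV}, the canonical class is a combination of the reduced multiple fibers, so $c_1(W)$ is torsion. By Lemma~\ref{block}, it suffices to embed $W$ smoothly in $\R^4$ and to check that $H_1(W)$ is torsion free.

First suppose that there is no nodal fiber. The monodromy is trivial, so $T^2$ acts on $W$ by translations. Let $v_1,v_2\in T^2$ be the elements, of coprime orders $m_1,m_2\geq1$, that appear in the local models of the multiple fibers. They determine $W$ up to diffeomorphism. Indeed, away from the multiple fibers $W$ is a trivial principal bundle over a planar surface, and any change of the gluing maps extends over this bundle, since the outer boundary is free.

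The pair $(v_1,v_2)$ is determined by $v_1+v_2$, and $\mathrm{SL}_2(\Z)$ acts transitively on the elements of $T^2$ of order $m_1m_2$. So the diffeomorphism type of $W$ depends only on $m_1$ and $m_2$. Let $Y$ be the exterior of a free orbit of the circle action $(\lambda^{m_1}z_1,\lambda^{m_2}z_2)$ on $S^3$. Then $Y\times S^1$ is a $T^2$-manifold of the same kind, and therefore
\[
W\cong Y\times S^1\subset\R^3\times S^1\subset\R^4,\qquad H_1(W)\cong\Z^2 .
\]

Next suppose that there is a nodal fiber, and embed $Y=W/S^1$ in $S^3$. By Alexander duality $H^2(Y)=0$ and $H_1(W)\cong H_1(Y)\cong\Z$. Let $D^4$ be an invariant ball around the node, with image $D^3\subset Y$. Then $W-\Int D^4$ is a principal circle bundle over $Y-\Int D^3$. It is determined by its restriction to $\partial D^3$, which is a Hopf bundle. Removing also a ball from $S^3-Y$, we see that it is a restriction of the Hopf bundle $S^3\times[0,1]\to S^2\times[0,1]$. So $W$ embeds in the ball $D^4\cup(S^3\times[0,1])$. This is the description of $S^4$ by the suspended Hopf map used in \cite{Mat}.

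In both cases $W$ is a block. Proposition~\ref{assemble}, with $B$ a point, now completes the proof of (2) and also gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{disk}]
Let $\pi\colon W\to\Sigma$ be embedded in $X$. Each component of $\partial W$ separates $X$, so it bounds its own component of $X-\Int W$. Exactly one of these is non-compact. It suffices to extend $\pi$ over each compact one. The resulting base will have one boundary circle, and its genus will be zero, since the preimage of a non-separating curve would not separate $X$.

Let $Y$ be a compact component, with $\partial Y=\pi^{-1}(c)$. We claim that the fibration over a collar of $c$ in $\Sigma$ extends to an elliptic fibration over a compact surface $\Sigma'$ with boundary $c$. Over an annulus, a smooth elliptic fibration has a holomorphic section, since $H^1$ of a line bundle and $H^2$ of a local system vanish there. So it is determined by its period map and its monodromy.

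If $j$ is constant, the monodromy has finite order, so it is trivial by Lemma~\ref{mono}. Then a product over a disk will do. Otherwise, move $c$ slightly so that $j_{|c}$ is an immersion into $\C-\{0,1728\}$ with normal crossings. Smooth the crossings compatibly with the orientation, and fill each resulting circle with the disk of $\CP^1$ on the side of the collar. Restore each crossing by cutting the two overlapping disks along a short slit issuing from it and regluing them crosswise. This extends $j$ to a branched covering $\Sigma'\to\CP^1$. Kodaira's basic elliptic fibration \cite[V.11]{BHPV} with this $j$-invariant proves the claim. If necessary, an extra singular fiber corrects the sign of the monodromy along $c$.

Gluing this fibration to $Y$ gives a compact complex surface $S$. Take regular fibers $F_1,\dots,F_n$ in the glued part, with $n>h^1(\mathcal O_S)$. Their normal bundles are trivial, so the exact sequence
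\[
0\to\mathcal O_S\to\mathcal O_S(F_1+\dots+F_n)\to\textstyle\bigoplus_i\mathcal O_{F_i}\to0
\]
gives a non-constant meromorphic function with poles only along the $F_i$. Since $F_i^2=0$, it is a holomorphic map $S\to\CP^1$, and it is constant on the fibers over the collar. Its Stein factorization is an elliptic fibration of $S$ that agrees with $\pi$ there. As $\partial Y$ is a union of fibers, so is $Y$.
\end{proof}

The last proof is a special case of Stein's construction of complex bases \cite{Ste}.

\begin{proof}[Proof of Proposition \ref{fields}]
Let $h\in\M(X)$ be non-constant, and let $X^\circ$ be the complement of its discrete set of indeterminacy points. Then $X^\circ$ is simply connected. By Lemma~\ref{div}, every $g\in\M(X)$ satisfies $dg\wedge dh=0$. So $g$ has no indeterminacy point in $X^\circ$, for otherwise infinitely many germs of curves at that point would lie in one level set of $h$. Identify two points of $X^\circ$ when all $g\in\M(X)$ take the same values at them, and let $f\colon X^\circ\to B$ be the quotient map.

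Fix $x\in X^\circ$ and a small holomorphic disk $\delta$ centered at $x$ on which $h$ is non-constant. The level curves of $h$ through $\delta$ fill an open set, so restriction to $\delta$ is injective on $\M(X)$. Choose $t\in\M(X)$ whose order $e$ at $x$ along $\delta$ is positive and minimal. After shrinking, $\delta$ is a round disk in a coordinate $s$ with $t=s^e$. All orders are multiples of $e$. Subtracting multiples of powers of $t$ one at a time, we see that every $g_{|\delta}$ is a Laurent series in $s^e$. Hence $g=G_g\circ t$ on $\delta$, with $G_g$ meromorphic on the disk $t(\delta)$. This identity persists on the component of $t^{-1}(t(\delta))$ that contains $\delta$, a neighborhood of $x$ independent of $g$.

The property defining $t$, and the germs $G_g$, depend only on the values of the elements of $\M(X)$ at $x$. So they are the same at all points of $f^{-1}(f(x))$. It follows that $f$ is open and that the functions $t$ are holomorphically compatible charts on $B$. The space $B$ is Hausdorff, since the functions $g$ separate its points. Thus $B$ is a Riemann surface, and $\M(X)=f^*\M(B)$ because meromorphic functions extend across discrete sets.

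Lift $f$ to the universal cover $\widetilde B\subset\CP^1$. The lift belongs to $\M(X)$, so it factors through $B$. Hence the covering $\widetilde B\to B$ has a section, and $B$ is simply connected. By uniformization, $B$ is $\Delta$, $\C$ or $\CP^1$.
\end{proof}

\begin{remark}
By Theorems \ref{main} and \ref{none}, all four alternatives in Proposition~\ref{fields} are realized. Multiplying the example with $n=0$ in Theorem~\ref{none} by $\C^{m-2}$ gives, for every $m\geq2$, a non-K\"ahler complex structure on $\R^{2m}$ without compact subvarieties of positive dimension.
\end{remark}

\end{document}
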